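# The Attractor of the Matrix Lorenz System: Operator Localization and Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute, for every $N$, the Lyapunov dimension of the global attractor of the Matrix Lorenz system, the $N\times N$ Hermitian quantization of the Lorenz flow proposed by Axenides and Floratos. Whenever the three classical equilibria are unstable it is exactly $dN^2$, where $d$ is the Kaplan–Yorke dimension of the classical origin. The Hausdorff dimension then lies between $2N^2$ and $dN^2$. At Lorenz's parameter values it is strictly greater than $2N^2$ and less than $2.402\,N^2$, while the commuting triples of the attractor have dimension at most $N^2+1.402\,N$.

The main step replaces the known attracting ellipsoid by two operator inequalities which do not depend on $N$. They confine all $3N^2$ Lyapunov exponents between the extreme eigenvalues of the classical origin.

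## 1 Introduction

The dimension of the attractor of a dissipative system counts the degrees of freedom that remain active at late times. For a matrix model one also wants to know how this number grows with the size of the matrices.

In this work we study that question for the Matrix Lorenz system

$$
\dot X=\sigma(Y-X),\qquad \dot Y=rX-Y-X\circ Z,\qquad \dot Z=X\circ Y-bZ. \tag{1.1}
$$

Here $X,Y,Z$ are Hermitian $N\times N$ matrices, $A\circ B=\frac12(AB+BA)$, and $\sigma,r,b>0$. The case $N=1$ is the classical system [1].

Axenides and Floratos [2] obtained eq. (1.1) by quantizing the Nambu form of the Lorenz flow, and showed that it has an attracting ellipsoid. They asked for the Hausdorff dimension of the attractor and its scaling with $N$. Later numerical studies [3, 4] observed a decay of the commutators. We know of no dimension estimate for $N\ge2$.

For $N=1$, Eden's conjecture that the Lyapunov dimension is attained at the origin [5] was proved by Leonov [6] and extended to a wide range of parameters in [7]. That proof bounds a time average by means of a scalar Lyapunov function. Its trace analogue would control the sum of the $N^2$ lowest exponents. The dimension depends on the sum of only a fraction of them, and for this we need inequalities between operators.

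The eigenvalues of the classical origin are $\lambda,-b,-\mu$, where

$$
\lambda=\tfrac12\Big[\sqrt{(\sigma-1)^2+4\sigma r}-\sigma-1\Big],\qquad \mu=\lambda+\sigma+1,\qquad (\lambda+1)(\lambda+\sigma)=\sigma r .
$$

We set

$$
d=3-\frac{\sigma+1+b}{\mu}=2+\frac{\lambda-b}{\mu},\qquad r_H=\frac{\sigma(\sigma+b+3)}{\sigma-b-1}.
$$

Our main result concerns the global attractor $\mathcal A_N$ of eq. (1.1).

**Theorem.** *Let $\sigma>b+1$ and $r>r_H$, so that the three classical equilibria are unstable. For every $N$, all Lyapunov exponents on $\mathcal A_N$ lie in $[-\mu,\lambda]$, and the Hausdorff, upper box and Lyapunov dimensions satisfy*

$$
2N^2\le\dim_H\mathcal A_N\le\dim_B\mathcal A_N\le\dim_L\mathcal A_N=d\,N^2. \tag{1.2}
$$

*For $(\sigma,b,r)=(10,\frac83,28)$ we have $d=2.4013\ldots$, and there is a $\delta>0$, independent of $N$, such that $\dim_H\mathcal A_N\ge2N^2+\delta$.*

This settles the order of growth of the Hausdorff dimension. Its exact value is not determined here.

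The material is arranged as follows.

In sect. 2 we bound the attractor in operator norm, uniformly in $N$.

In sect. 3 we confine it between two operator cylinders, which correspond to the two Nambu Hamiltonians.

In sect. 4 we deduce the bounds on the exponents and the dimension formula.

In sect. 5 we prove the lower bounds and compare the attractor with its commuting part.

In sect. 6 we list the questions that remain.

## 2 The Matrix Lorenz System and its Global Attractor

We write $\|\cdot\|$ for the operator norm, $\langle A,B\rangle=\operatorname{tr}AB$ for the scalar product of Hermitian matrices, and $|\cdot|$ for the Hilbert–Schmidt norm. Inequalities between matrices refer to the operator order, and a scalar stands for a multiple of the identity $I$.

For Hermitian $A,\xi,\eta$ we have $|A\xi|=|\xi A|$, and therefore

$$
\langle A\circ\xi,\eta\rangle=\langle\xi,A\circ\eta\rangle,\qquad |A\circ\xi|^2\le\operatorname{tr}(\xi A^2\xi). \tag{2.1}
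$$

The ellipsoid of [2] is defined by a trace, so it bounds an individual eigenvalue only by $O(\sqrt N)$. To do better, consider $W=Y+i(Z-r)$. By eq. (1.1),

$$
\dot W=\tfrac i2(XW+WX)-\tfrac{1+b}2\,W+\tfrac{b-1}2\,W^\dagger-ibr .
$$

The first term generates left and right multiplication by unitary matrices, which preserves $\|W\|$. Since $\|W^\dagger\|=\|W\|$, Duhamel's formula and Gronwall's inequality give

$$
\|W(t)\|\le R+\big(\|W(0)\|-R\big)e^{-\min(1,b)t},\qquad R=r\max(1,b).
$$

Now $\|Y\|$ and $\|Z-r\|$ are at most $\|W\|$, and $X$ obeys a damped linear equation driven by $Y$. Hence the flow $\varphi_t$ exists for all $t\ge0$ and has a bounded absorbing set.

It therefore has a compact global attractor $\mathcal A_N$, which consists of the solutions bounded on the whole time axis [8]. Sending the initial time to $-\infty$ we find

$$
\|Y+i(Z-r)\|\le R,\qquad \|X\|\le R\qquad\text{on }\mathcal A_N. \tag{2.2}
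$$

For a linear map with singular values $a_1\ge a_2\ge\cdots$ and $j=\lfloor s\rfloor$, put $\omega_s=a_1\cdots a_j\,a_{j+1}^{\,s-j}$. The Lyapunov dimension is

$$
\dim_L\mathcal A_N=\inf\Big\{s:\ \sup_{v\in\mathcal A_N}\omega_s(D\varphi_t(v))<1\ \text{ for some }t>0\Big\}.
$$

It does not depend on the Euclidean metric used, because $\omega_s$ is submultiplicative.

Finally, the divergence of eq. (1.1) is constant, so that

$$
\det D\varphi_t=e^{-(\sigma+1+b)N^2t}. \tag{2.3}
$$

## 3 Localization by Two Operator Cylinders

For real $q$ define

$$
Y_q=Y-\frac q\sigma X,\qquad k_q=r-\frac{q(\sigma-1+q)}{\sigma},
$$

and put $p=\max(0,\frac b2-1)$. We shall prove that *for $b\le2\sigma$ and every $N$, all points of $\mathcal A_N$ satisfy*

$$
X^2\le2\sigma Z, \tag{3.1}
$$

$$
Y_p^2+Z^2\le2k_{-p}\,Z. \tag{3.2}
$$

Note that $k_{-p}\ge r$ in this range. Both boundaries pass through the origin, which is what will make the estimates of sect. 4 exact.

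### 3.1 The Parabolic Cylinder

The Nambu Hamiltonian $H_2=\sigma Z-\frac12X^2$ obeys $\dot H_2=-bH_2+(\sigma-\frac b2)X^2$, as noted in [3]. On a solution bounded for all times,

$$
H_2(t)=\Big(\sigma-\frac b2\Big)\int_{-\infty}^te^{-b(t-s)}X(s)^2\,ds\ \ge0 .
$$

This is rel. (3.1). In particular $Z\ge0$.

### 3.2 The Sheared Circular Cylinder

If $b\le1$, then $p=0$ and $R=r$. Rel. (2.2) gives $Y^2+(Z-r)^2=\frac12(W^\dagger W+WW^\dagger)\le r^2$, which is rel. (3.2).

Let $b>1$. For $b<2$ take $\epsilon=2-b$, and for $b\ge2$ take $\epsilon\in(0,1)$ small. Put

$$
q=\frac{b+\epsilon}2-1\ge0,\qquad k=k_{-q}>0 .
$$

Eq. (1.1) gives

$$
\dot Y_q=kX-X\circ Z-\frac{b+\epsilon}2\,Y_q,\qquad \dot Z=X\circ Y_q+\frac q\sigma X^2-bZ .
$$

Introduce the $2N\times2N$ matrices

$$
M=\begin{pmatrix}Z&Y_q\\Y_q&2k-Z\end{pmatrix},\qquad G=\frac12\begin{pmatrix}-b&X\\-X&-\epsilon\end{pmatrix}.
$$

Multiplying out the blocks, we obtain

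$$
\dot M=GM+MG^\dagger+S,\qquad 
S=\begin{pmatrix}\frac q\sigma X^2&0\\0&2k\epsilon+(b-\epsilon)Z-\frac q\sigma X^2\end{pmatrix}. \tag{3.3}
$$

By rel. (3.1), $\frac q\sigma X^2\le(b+\epsilon-2)Z$. The lower block of $S$ is thus at least $2k\epsilon+2(1-\epsilon)Z$, and so $S\ge0$.

Since $G+G^\dagger\le-\epsilon$, the propagator $\Gamma(t,s)$ of $G$ decays exponentially. On the attractor, therefore,

$$
M(t)=\int_{-\infty}^t\Gamma(t,s)\,S(s)\,\Gamma(t,s)^\dagger\,ds\ \ge0 .
$$

Conjugation by $\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ takes $M-k$ to its negative. Hence $-k\le M-k\le k$, that is, $(M-k)^2\le k^2$. The upper left block of this inequality is

$$
Y_q^2+(Z-k)^2\le k^2 .
$$

For $b<2$ this is rel. (3.2). For $b\ge2$ we get rel. (3.2) by letting $\epsilon\to0$.

At Lorenz's values it follows that the spectrum of $Z$ lies in $[0,56.6]$ for every $N$.

The choice of $M$ is suggested by Haken's identification of the Lorenz and Maxwell–Bloch equations [9]. The damping of a two-level atom preserves positivity only if the longitudinal rate is at most twice the transverse one [10], which here means $b\le2$. The shear $Y\to Y_q$ restores this relation, and rel. (3.1) controls the extra term that it produces. For $N=1$, localization by quadratic surfaces has a long history [11], and we claim no novelty in that case.

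## 4 Lyapunov Exponents and Dimension of the Matrix Attractor

### 4.1 A Family of Constant Metrics

A tangent vector $w=(\xi,\eta,\zeta)$ evolves by

$$
\dot\xi=\sigma(\eta-\xi),\qquad \dot\eta=(r-Z)\circ\xi-\eta-X\circ\zeta,\qquad \dot\zeta=Y\circ\xi+X\circ\eta-b\zeta .
$$

Suppose that $-\lambda<b<\mu$, and choose $q$ with $k_q>0$. Put $\theta=\eta+\frac q\sigma\xi$ and

$$
|w|_q^2=\frac{k_q}\sigma|\xi|^2+|\theta|^2+|\zeta|^2 .
$$

In these variables

$$
\begin{aligned}
\dot\xi&=\sigma\theta-(\sigma+q)\xi,\\
\dot\theta&=(k_q-Z)\circ\xi-(1-q)\theta-X\circ\zeta,\\
\dot\zeta&=Y_q\circ\xi+X\circ\theta-b\zeta .
\end{aligned}
$$

By rel. (2.1) the terms $X\circ\zeta$ and $X\circ\theta$ cancel in $E=\frac12\frac d{dt}|w|_q^2$. We are left with

$$
E=-(\sigma+q)\frac{k_q}\sigma|\xi|^2-(1-q)|\theta|^2-b|\zeta|^2+\langle\theta,(2k_q-Z)\circ\xi\rangle+\langle\zeta,Y_q\circ\xi\rangle. \tag{4.1}
$$

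The numbers $\alpha=\lambda+1-q$ and $\beta=\lambda+\sigma+q$ satisfy

$$
\alpha\beta=\sigma k_q. \tag{4.2}
$$

Their sum is $\lambda+\mu>0$, so both are positive.

In $\mu|w|_q^2+E$ the coefficients of $|\xi|^2,|\theta|^2,|\zeta|^2$ are $k_q^2/\beta$, $\beta$, $\mu-b$. In $\lambda|w|_q^2-E$ they are $k_q^2/\alpha$, $\alpha$, $\lambda+b$. Minimizing over $\theta$ and $\zeta$ gives

$$
\begin{aligned}
4\beta\,\big(\mu|w|_q^2+E\big)&\ge4k_q^2|\xi|^2-|(2k_q-Z)\circ\xi|^2-\kappa_-|Y_q\circ\xi|^2,\\
4\alpha\,\big(\lambda|w|_q^2-E\big)&\ge4k_q^2|\xi|^2-|(2k_q-Z)\circ\xi|^2-\kappa_+|Y_q\circ\xi|^2,
\end{aligned}
$$

where $\kappa_-=\beta/(\mu-b)$ and $\kappa_+=\alpha/(\lambda+b)$.

Let $\kappa=\max(1,\kappa_-,\kappa_+)$. By rel. (2.1), both right hand sides are at least $\operatorname{tr}\xi(4k_qZ-Z^2-\kappa Y_q^2)\xi$. We thus arrive at the following criterion. *If*

$$
Z^2+\kappa Y_q^2\le4k_qZ\qquad\text{on }\mathcal A_N, \tag{4.3}
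$$

*then $-\mu|w|_q^2\le E\le\lambda|w|_q^2$. Consequently*

$$
e^{-\mu t}|w|_q\le|D\varphi_t(v)w|_q\le e^{\lambda t}|w|_q\qquad(v\in\mathcal A_N,\ t\ge0). \tag{4.4}
$$

### 4.2 The Dimension Formula

We verify the criterion under the hypothesis

$$
\sigma\ge b+1,\qquad\lambda\ge\max\big(1,\ b,\ \tfrac52b-6\big). \tag{4.5}
$$

For $1\le b\le4$ its second part just says that $d\ge2$.

Hypothesis (4.5) holds throughout the range of the Theorem. To see this, let $\sigma>b+1$ and $r>r_H$, and put $x=\sigma/(b+1)>1$. Then

$$
(\lambda+1)(\lambda+\sigma)=\sigma r>(b+1)^2\,\frac{x^2(x+1)}{x-1}>(b+1)^2\cdot\frac52\Big(x+\frac52\Big).
$$

The last step holds because

$$
4x^3-6x^2-15x+25=(x+2)\big(2x-\tfrac72\big)^2+\tfrac34x+\tfrac12>0 .
$$

It follows that $\lambda+1>\frac52(b+1)$, which implies rel. (4.5).

Now assume rel. (4.5) and take $q=p$. By rel. (3.2),

$$
Z^2+\kappa Y_p^2\le\kappa\,(Z^2+Y_p^2)\le2\kappa k_{-p}Z .
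$$

So it suffices to check that $k_p>0$ and $\kappa k_{-p}\le2k_p$.

*The case $b\le2$.* Here $p=0$ and $k_{\pm p}=r$. Since $\lambda\ge1$ and $\sigma\ge1$,

$$
\kappa_+=\frac{\lambda+1}{\lambda+b}\le2,\qquad\kappa_-=\frac{\lambda+\sigma}{\lambda+\sigma+1-b}\le2 .
$$

*The case $b=2+2p>2$.* Rel. (4.5) gives $\lambda\ge5p-1$, $\lambda\ge2p+2$ and $\sigma\ge2p+3$. Hence $\alpha>0$, $k_p>0$ and $\kappa_+<1<\kappa_-$. Using rel. (4.2) for $q=\pm p$,

$$
\frac{\kappa\,k_{-p}}{k_p}=\frac{\lambda+1+p}{\lambda+1-p}\cdot\frac{\lambda+\sigma-p}{\lambda+\sigma-1-2p}.
$$

The first factor is at most $\frac32$, because $\lambda+1\ge5p$. The second is at most $\frac43$ provided that $\lambda+\sigma\ge5p+4$. This holds because $\lambda\ge\frac23(2p+2)+\frac13(5p-1)=3p+1$. The product is therefore at most $2$.

Rel. (4.4) is now established, and with it the bounds on the Lyapunov exponents.

All singular values of $D\varphi_t$ are at least $e^{-\mu t}$, and their product is given by eq. (2.3). Therefore

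$$
\omega_s(D\varphi_t)\le\exp\Big(t\big[(3N^2-s)\mu-(\sigma+1+b)N^2\big]\Big),
$$

which is less than $1$ for $s>dN^2$.

Conversely, the origin belongs to $\mathcal A_N$. Its Jacobian has the eigenvalues $\lambda>-b>-\mu$, each with multiplicity $N^2$. Since $\lambda\ge b$, Weyl's inequality between singular values and eigenvalues gives $\omega_s(D\varphi_t(0))\ge1$ for all $s\le dN^2$. *Under hypothesis (4.5) we thus have*

$$
\dim_L\mathcal A_N=N^2\left(3-\frac{2(\sigma+b+1)}{\sigma+1+\sqrt{(\sigma-1)^2+4\sigma r}}\right). \tag{4.6}
$$

The inequalities $\dim_H\le\dim_B\le\dim_L$ hold in general [12]. In the present case the last one also has a short direct proof.

Let $V(\ell)$ be the volume of the $\ell$-neighbourhood of $\mathcal A_N$ in the norm $|\cdot|_p$, and fix $\mu'>\mu$. For small $\ell$, rel. (4.4) and compactness show that $\varphi_{-1}$ maps this neighbourhood into the one of radius $e^{\mu'}\ell$. By eq. (2.3),

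$$
V(\ell)\le e^{-(\sigma+1+b)N^2}\,V(e^{\mu'}\ell).
$$

Iteration gives $V(\ell)\le C\ell^{(\sigma+1+b)N^2/\mu'}$. Letting $\mu'\to\mu$ we obtain $\dim_B\mathcal A_N\le dN^2$.

### 4.3 The Whole Lyapunov Spectrum

A second choice of metric shows that the origin maximizes the growth of volumes of every dimension. Take $q=1-b$, which for $N=1$ is the metric used in [7]. Assume that

$$
b\le2\sigma,\qquad\sqrt{\sigma k_{-p}}+|b-1+p|\le\sqrt{2\sigma k_{1-b}}. \tag{4.7}
$$

For fixed $b\le2\sigma$ this holds for all large $r$. For $\sigma=10$, $b=\frac83$ it holds for every $r>0$, since

$$
\Big(\sqrt{10r+\tfrac{26}9}+2\Big)^2\le20r+\tfrac{124}9<20r+\tfrac{220}9=2\sigma k_{1-b}.
$$

We now have $\alpha=\lambda+b$ and $\beta=\mu-b$, both positive, and $\kappa=1$. Also $Y_{1-b}=Y_p+\frac{b-1+p}\sigma X$. For $\psi\in\mathbb C^N$, the triangle inequality and rels. (3.1)–(3.2) give

$$
\big(|Y_{1-b}\psi|^2+|Z\psi|^2\big)^{1/2}\le\Big(\sqrt{2k_{-p}}+|b-1+p|\sqrt{2/\sigma}\Big)(\psi^\dagger Z\psi)^{1/2}.
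$$

By rel. (4.7) the factor in brackets is at most $2\sqrt{k_{1-b}}$. So the criterion (4.3) holds, and the eigenvalues $\nu_1\ge\dots\ge\nu_{3N^2}$ of the form $E$ lie in $[-\mu,\lambda]$.

On the subspace $\xi=0$, of dimension $2N^2$, eq. (4.1) reads $E=-b|w|_q^2$. The min–max principle then gives $\nu_j=-b$ for $N^2<j\le2N^2$. The sum of all the $\nu_j$ is $-(\sigma+1+b)N^2$. Hence each partial sum $\nu_1+\dots+\nu_j$ is at most its value at the origin.

The time integral of this partial sum bounds $\ln\omega_j(D\varphi_t)$ [8]. Equality holds at the origin, where the Jacobian is self-adjoint. *Under hypothesis (4.7), in the metric $|\cdot|_{1-b}$, we therefore have*

$$
\omega_s(D\varphi_t(v))\le\omega_s(D\varphi_t(0))\qquad(v\in\mathcal A_N,\ \ t\ge0,\ \ 0\le s\le3N^2). \tag{4.8}
$$

In particular, for $\sigma=10$, $b=\frac83$ the Lyapunov dimension is known for every $r$. It is $0$ for $r<1$, it is $N^2(1+\lambda/b)$ for $1\le r\le\frac{209}{45}$, and it is $dN^2$ for larger $r$.

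Ruelle's inequality [13] bounds the entropy of an invariant measure by the sum of its positive exponents. Under hypothesis (4.7) and for $r\ge1$, the variational principle then gives

$$
N\,h_{\rm top}(\mathcal A_1)\le h_{\rm top}(\mathcal A_N)\le\lambda N^2, \tag{4.9}
$$

where the lower bound comes from the diagonal matrices. For $N=1$, bounds of this kind on the entropy and on the top exponent can be found in [14].

## 5 Hausdorff Dimension of the Matrix Attractor from Below

For $u\in\mathbb R^3$ and Hermitian $A$, we write $u\otimes A=(u_1A,u_2A,u_3A)$. At a scalar point $u\otimes I$, the Jacobian of eq. (1.1) is the classical Jacobian at $u$ tensored with the identity on Hermitian matrices.

### 5.1 Unstable Manifolds and Noncommutativity

For $\sigma>b+1$ and $r>r_H$, the classical equilibrium

$$
P_+=\big(\sqrt{b(r-1)},\ \sqrt{b(r-1)},\ r-1\big)
$$

has two eigenvalues with positive real part [1]. The unstable manifold of $P_+\otimes I$ thus has dimension $2N^2$. Its orbits are bounded in both time directions, so it lies in $\mathcal A_N$. This completes the proof of rel. (1.2).

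Locally this manifold consists of the points

$$
P_+\otimes I+e_1\otimes A+e_2\otimes B+o(|A|+|B|),
$$

where $e_1,e_2$ span the classical unstable plane. Take a pair $A,B$ that generates the full matrix algebra, and scale it down. The property of generating the full algebra is open, and it is unaffected by scaling or by adding scalars. Hence *the irreducible triples in $\mathcal A_N$ have Hausdorff dimension at least $2N^2$.*

By contrast, a commuting triple in $\mathcal A_N$ has the form $U\operatorname{diag}(u^1,\dots,u^N)U^\dagger$ with $u^i\in\mathcal A_1$. These triples form a Lipschitz image of $U(N)/U(1)^N\times\mathcal A_1^N$. Their upper box dimension is at most

$$
N^2-N+dN ,
$$

which is less than $2N^2$ for $N\ge2$. Removing all commuting triples from the attractor therefore leaves its Hausdorff dimension unchanged.

This is compatible with the decoherence observed in [3, 4], since the noncommuting orbits in $\mathcal A_N$ may be transient.

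### 5.2 A Fractal Family of Discs

We now prove that *if the classical flow has a hyperbolic periodic orbit with a transverse homoclinic orbit, then*

$$
\dim_H\mathcal A_N\ge2N^2+\delta \tag{5.1}
$$

*with $\delta>0$ independent of $N$.* The hypothesis holds at $(10,\frac83,28)$. There the flow has a singular-hyperbolic attractor by Tucker's theorem [15], and such an attractor is a nontrivial homoclinic class [16].

**The classical horseshoe.** By the Smale–Birkhoff theorem there is a compact hyperbolic set $\Lambda$, without equilibria, on which the flow is a suspension of the full shift on two symbols. Let $\tau$ bound the return times.

Fix the future symbols. Each past $\omega\in\{0,1\}^{\mathbb N}$ then determines a solution $u_\omega(t)$ that starts on the base of the suspension. Two solutions in $\Lambda$ that stay sufficiently close cross the base at nearly the same times and with the same symbols. So there is a $\rho>0$ such that, if $\omega$ and $\omega'$ first differ at the $n$-th place,

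$$
|u_\omega(t)-u_{\omega'}(t)|\ge\rho\quad\text{for some }t\in[-(n+1)\tau,0]. \tag{5.2}
$$

Write $u=u_\omega$, and let $\Phi(t,s)$ be the linearized flow along $u\otimes I$. Let $P(s)$ be the classical projection onto the unstable direction, along the flow and stable directions, tensored with the identity. There are $a,C>0$, independent of $\omega$, with

$$
\|\Phi(t,s)P(s)\|\le Ce^{2a(t-s)}\quad(t\le s),\qquad\|\Phi(t,s)(1-P(s))\|\le C\quad(t\ge s). \tag{5.3}
$$

Let $e$ be a unit unstable vector at $u(0)$, chosen as a Borel function of $\omega$.

**Matrix time shifts.** For Hermitian $T$, define $u_T(t)=u(t+T)$ by the functional calculus. Its components commute, so it is an exact solution of eq. (1.1).

We use the standard inequality $|f(T)-f(T')|\le\operatorname{Lip}(f)\,|T-T'|$. It shows that $T\mapsto u_T(t)$ is Lipschitz, uniformly in $t$ and $\omega$. It also shows that on $|T|\le\varepsilon$ the map

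$$
T\mapsto u_T(0)-u(0)\otimes I-\dot u(0)\otimes T
$$

has Lipschitz constant $O(\varepsilon)$.

**The discs.** Let $\mathcal B$ be the symmetric bilinear map that gives the quadratic terms of eq. (1.1). Then $u_T+w$ is a solution precisely when $w$ solves the linearized equation along $u\otimes I$ with the source

$$
F=2\mathcal B(u_T-u\otimes I,\,w)+\mathcal B(w,w).
$$

For Hermitian $T,A$ in $Q=\{|T|,|A|\le\varepsilon\}$, consider on $t\le0$ the equation

$$
w(t)=\Phi(t,0)\,(e\otimes A)+\int_0^t\Phi(t,s)P(s)F(s)\,ds+\int_{-\infty}^t\Phi(t,s)(1-P(s))F(s)\,ds. \tag{5.4}
$$

We use the norm $\sup_{t\le0}e^{-at}|w(t)|$. By rel. (5.3), each integral operator has norm at most $C/a$. On the ball of radius $2C\varepsilon$, the source $F$ is Lipschitz in $(T,w)$ with constant $O(\varepsilon)$.

For small $\varepsilon$, eq. (5.4) is therefore a contraction of this ball. Its fixed point is Lipschitz in $(T,A)$, and the integral terms have Lipschitz constant $O(\varepsilon)$. Hence

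$$
\Psi_\omega(T,A):=u_T(0)+w(0)=u(0)\otimes I+\dot u(0)\otimes T+e\otimes A+g_\omega(T,A),
$$

with $\operatorname{Lip}(g_\omega)=O(\varepsilon)$.

The vectors $\dot u(0)$ and $e$ are uniformly independent on $\Lambda$. So, for small $\varepsilon$, the maps $\Psi_\omega$ are uniformly bi-Lipschitz on the $2N^2$-dimensional set $Q$. As limits of Picard iterates, they are jointly Borel in $(\omega,T,A)$.

After decreasing $\varepsilon$ once more, the backward orbit of every point of $\Psi_\omega(Q)$ stays within $\rho/4$ of $u_\omega(t)\otimes I$. In particular $\Psi_\omega(Q)\subset\mathcal A_N$.

**Counting the discs.** The operator norm bounds (2.2) define a convex set. On it the vector field has a Hilbert–Schmidt Lipschitz constant $L$ that does not depend on $N$. Put

$$
\delta=\frac{\ln2}{L\tau}.
$$

Let $m$ be the image under $\Psi$ of the product of the fair Bernoulli measure and the normalized Lebesgue measure on $Q$. It is a probability measure on $\mathcal A_N$.

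Let $D$ be a ball of small diameter $\ell$. Suppose that $D$ meets both $\Psi_\omega(Q)$ and $\Psi_{\omega'}(Q)$, where $\omega$ and $\omega'$ first differ at the $n$-th place. Rel. (5.2) and Gronwall's inequality give $\rho/2\le e^{L(n+1)\tau}\ell$, that is,

$$
2^{-n}\le2\,(2\ell/\rho)^\delta .
$$

So all $\omega$ whose discs meet $D$ lie in a single cylinder set of measure $O(\ell^\delta)$. For each of them, $\Psi_\omega^{-1}(D)$ has Lebesgue measure $O(\ell^{2N^2})$. Thus $m(D)=O(\ell^{2N^2+\delta})$, and the mass distribution principle [17] gives rel. (5.1). This completes the proof of the Theorem.

## 6 Conclusions and Open Problems

We have shown that the Matrix Lorenz attractor is confined by two operator cylinders which do not depend on $N$. As a consequence its Lyapunov dimension is attained at the origin, so Eden's conjecture holds for matrices of every size in the range (4.5). At Lorenz's parameter values,

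$$
2N^2<\dim_H\mathcal A_N\le\dim_B\mathcal A_N\le\dim_L\mathcal A_N=2.4013\ldots N^2 .
$$

For $N\ge2$ the attractor has strictly larger dimension than the set of $N$ independent classical Lorenz systems in an arbitrary unitary frame.

Three questions remain.

The first is whether $\dim_H\mathcal A_N/N^2$ converges, and to which number in $[2,d]$. The upper bound is sharp for the Lyapunov dimension, but it need not be sharp for the Hausdorff dimension.

The second is the growth of the entropy, which rel. (4.9) places between orders $N$ and $N^2$. Faster than linear growth would require chaotic motion among noncommuting triples.

The third is whether almost every orbit decoheres at Lorenz's values, as the numerical work suggests. The dimension of the global attractor does not decide this.
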